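\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{{\bf M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Widths of Sobolev balls on manifolds]
{A short proof of the width estimates for Sobolev balls on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Geller and Pesenson on the orders of the Kolmogorov and linear $n$-widths of Sobolev balls in $L_q$ on a compact manifold. All their ranges of indices are covered, endpoints included, and the manifold need not be homogeneous. The upper estimates come from step functions, a telescoping identity and one lemma on Gaussian matrices. The lower estimates come from Jensen's inequality.
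\end{abstract}

\maketitle

\section{Introduction and the main results}

Our aim is a simple proof of the estimates obtained by Geller and Pesenson \cite{GP} for the widths of Sobolev balls on compact manifolds. Their exact estimates concern homogeneous manifolds. The argument given here applies to every compact manifold.

For a bounded subset $H$ of a normed space $Y$, the Kolmogorov, linear and Gelfand widths are
\begin{gather*}
d_n(H,Y)=\inf_{\dim Z\le n}\ \sup_{x\in H}\ \inf_{z\in Z}\|x-z\|,\qquad
\delta_n(H,Y)=\inf_{\operatorname{rank}R\le n}\ \sup_{x\in H}\|x-Rx\|,\\
d^n(H,Y)=\inf_{\operatorname{codim}Z\le n}\ \sup_{x\in H\cap Z}\|x\|.
\end{gather*}
Here $Z$ is a subspace of $Y$ and $R$ is a bounded linear operator on $Y$. Taking for $Z$ the range or the kernel of $R$ gives
\begin{equation}\label{linmax}
\delta_n(H,Y)\ge\max\big(d_n(H,Y),d^n(H,Y)\big).
\end{equation}
As in \cite{GP}, $S_n$ denotes either $d_n$ or $\delta_n$. The signs $\ll$ and $\gg$ denote inequalities that hold for all $n\ge1$ up to a positive factor independent of $n$. An upper estimate is \emph{exact} if the reverse estimate holds too.

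Let $\M$ be a smooth compact Riemannian manifold of dimension $s$ without boundary, and let $L_p=L_p(\M)$ be the real Lebesgue spaces for the Riemannian measure. Let $L$ be any smooth second-order elliptic differential operator with real coefficients which is self-adjoint and non-negative in $L_2$. Its powers act on distributions through eigenfunction expansions. For $r>0$ and $1\le p\le\infty$ the Sobolev ball is
$$
B^r_p=\{f\in L_p:\ \|f\|_p+\|L^{r/2}f\|_p\le1\}.
$$
We write $p'$ for the exponent conjugate to $p$. The following three theorems are proved in Sections 2, 4 and 5. They hold for all such $\M$ and $L$.

\begin{thm}[Basic upper estimate]\label{basic}
If $1\le p,q\le\infty$ and $r>s(\frac1p-\frac1q)_+$, then
$$
S_n(B^r_p,L_q)\ll n^{-\frac rs+(\frac1p-\frac1q)_+}.
$$
\end{thm}

\begin{thm}[Improved estimates]\label{impr}
If $1\le p\le2\le q\le\infty$, then
\begin{align}
d_n(B^r_p,L_q)&\ll n^{-\frac rs+\frac1p-\frac12} &&\text{for } r>s/p,\label{imp1}\\
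\delta_n(B^r_p,L_q)&\ll n^{-\frac rs+\frac1p-\frac12} &&\text{for } q\le p',\ r>s/p,\label{imp2}\\
\delta_n(B^r_p,L_q)&\ll n^{-\frac rs+\frac12-\frac1q} &&\text{for } q>p',\ r>s/q'.\label{imp3}
\end{align}
If $2\le p\le q\le\infty$, then
\begin{equation}\label{imp4}
d_n(B^r_p,L_q)\ll n^{-\frac rs}\qquad\text{for } r>s/p.
\end{equation}
\end{thm}

\begin{thm}[Exact estimates]\label{exact}
The estimates \eqref{imp1}--\eqref{imp4} are exact. The estimate of Theorem \ref{basic} is exact in the remaining cases: $q\le p$; $p\le q\le2$; and $2\le p\le q$ with $S_n=\delta_n$.
\end{thm}

These are Theorems 1.1--1.3 of \cite{GP}, except that there the last two require $\M$ to be homogeneous and, for $p=1,\infty$, a special choice of $L$. The lower bounds of \cite{GP} for Gelfand widths are also recovered, in \eqref{lower} below.

In the Euclidean case these orders go back to Birman and Solomyak \cite{BS}, Kashin \cite{Kas}, Maiorov \cite{Ma} and H\"ollig \cite{Ho}, among others. Symmetric spaces of rank one were treated in \cite{BKLT} and \cite{BD}. Kashin asked whether the results of \cite{GP} extend to all compact manifolds. Pesenson \cite{Pes}, who records the question, gave a partial answer by extending the lower bounds. Theorem \ref{impr} supplies the missing upper bounds. The orders are those expected from the Euclidean theory, and our main point is the proof.

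The upper estimates in \cite{GP} are obtained by discretizing spaces of eigenfunctions. This takes Weyl's law, localization of the kernels of general functions of $L$, Plancherel--Polya inequalities, positive cubature formulas and a theorem on products of eigenfunctions. Known estimates for finite-dimensional balls are then quoted. The lower estimates in \cite{GP} and \cite{Pes} use two-sided kernel bounds and the finite propagation speed of waves. We use none of these results. Beyond standard analysis we quote two textbook facts, the short-time expansion of the heat kernel and the Sudakov--Fernique inequality.

Two observations make this possible. First, the smoothing operator of order $r$ is a power of the one of a small order $\sigma<1$, and at order $\sigma$ step functions already approximate at the best rate. Telescoping the powers of the error operators then discretizes the problem for every $r$. Second, a lower bound needs only the quadratic form of the smoothing operator on bump functions. Jensen's inequality bounds this form from below, so no fractional power of $L$ has to be localized.

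The other ideas are borrowed. Summation over dyadic levels is Maiorov's method \cite{Ma}, and the passage to powers is modelled on the multiplicativity of approximation numbers. Section 3 reproves the cases we need of the estimates of Kashin \cite{Kas}, Gluskin \cite{Gl} and Garnaev--Gluskin \cite{GG}, by known Gaussian methods that are credited there. The extreme point and trace arguments of Section 5 are the classical ones for finite-dimensional balls; see \cite{Pin}.

Positive constants $C,c$ may depend on $\M$, $L$ and the fixed exponents, but not on dimensions, levels or ranks. We write $|x|_p$ for the norm of $\ell^m_p$ and $b^m_p$ for its unit ball.

\section{The basic upper estimate on compact manifolds}

Let $\Pi$ be the orthogonal projection onto $\ker L$. It has finite rank and a smooth kernel. Put
$$
\Lambda=L+\Pi,\qquad A_r=\Lambda^{-r/2}.
$$
The eigenvalues of $\Lambda$ are bounded below by some $\lambda>0$. Also $\Lambda^{r/2}=L^{r/2}+\Pi$ and $A_{r+\sigma}=A_rA_\sigma$.

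We quote the Minakshisundaram--Pleijel expansion; see \cite[Theorem 2.30]{BGV}. In it $\varrho$ is the distance in the metric defined by the principal symbol of $L$.

\begin{thm}\label{heat}
The kernel $h_t$ of $e^{-tL}$ is smooth, and for $0<t\le1$
$$
h_t(x,y)=t^{-s/2}e^{-\varrho(x,y)^2/4t}\sum_{j=0}^Jt^j\Phi_j(x,y)+\Psi_t(x,y).
$$
Here the $\Phi_j$ are smooth and supported in a neighbourhood of the diagonal on which $\varrho^2$ is smooth, and $\Psi_t$ is bounded in $C^1(\M\times\M)$ uniformly in $t$.
\end{thm}

Only the following consequence will be used.

\begin{col}\label{grad}
For $1\le u\le\infty$ and $t>0$,
$$
\|e^{-t\Lambda}f\|_u+\sqrt t\,\|\nabla e^{-t\Lambda}f\|_u\le Ce^{-ct}\|f\|_u.
$$
\end{col}

\begin{proof}
For $t\le1$ we have $|h_t|+\sqrt t\,|\nabla_xh_t|\le Ct^{-s/2}e^{-\varrho^2/8t}+C$. The integrals of the right side in $x$ and in $y$ are bounded, so Schur's test applies. The difference $e^{-t\Lambda}-e^{-tL}=(e^{-t}-1)\Pi$ is uniformly bounded from $L_1$ to $C^1$. For $t>1$, the factorization $e^{-t\Lambda}=e^{-\Lambda/2}e^{-(t-1)\Lambda}e^{-\Lambda/2}$ through $L_1\to L_2\to L_2\to C^1$ gives a norm at most $Ce^{-\lambda t}$.
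\end{proof}

The formula
\begin{equation}\label{gamma}
A_r=\frac1{\Gamma(r/2)}\int_0^\infty t^{r/2-1}e^{-t\Lambda}\,dt
\end{equation}
now shows that $A_r$ is bounded on every $L_u$. If $f=A_rg$, then $g=L^{r/2}f+\Pi f$ and $L^{r/2}f=g-\Pi g$. Hence
\begin{equation}\label{ball}
\{A_rg:\|g\|_p\le c\}\subset B^r_p\subset\{A_rg:\|g\|_p\le C\}.
\end{equation}

So it is enough to study $A_r$. For a bounded operator $T:X\to Y$, let $d_n(T)$ be the Kolmogorov width in $Y$ of the image of the unit ball. Let $\delta_n(T)$ be the infimum of $\|T-R\|$ over bounded operators $R:X\to Y$ of rank at most $n$. Directly from the definitions, $S_0(T)=\|T\|$ and
\begin{equation}\label{rules}
S_{n_1+n_2}(T_1+T_2)\le S_{n_1}(T_1)+S_{n_2}(T_2),\qquad
S_n(PTQ)\le\|P\|\,S_n(T)\,\|Q\|.
\end{equation}
We abbreviate $S_n(A_r:L_p\to L_q)$ to $S_n(p,q)$. Since $\M$ has finite measure,
\begin{equation}\label{mono}
S_n(p,q)\le CS_n(p_1,q_1)\qquad\text{if } p_1\le p,\ q\le q_1.
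\end{equation}

Next we introduce step functions. Cover $\M$ by the images of the closed cube $[0,1]^s$ under smooth embeddings $\kappa_1,\dots,\kappa_\nu$. Let $\Omega$ be the disjoint union of $\nu$ copies of the cube, with Lebesgue measure normalized to total mass one. For $f$ on $\M$, let $Uf=f\circ\kappa_i$ on the $i$th copy. For $\psi$ on $\Omega$, let $V\psi(x)$ be the value of $\psi$ at $\kappa_i^{-1}(x)$ in the $i$th copy, where $i$ is the first index with $x\in\kappa_i([0,1]^s)$. The maps $U$ and $V$ are bounded in every $L_u$ norm, and $VU=I$.

For $k\ge0$ divide $\Omega$ into $m_k=\nu2^{ks}$ dyadic cubes of side $2^{-k}$. Let $E_k$ replace a function by its mean on each of these cubes, and put $E_{-1}=0$. We identify the range of $E_k$ with $\R^{m_k}$ by listing the values of a step function. The $L_u(\Omega)$ norm then becomes $m_k^{-1/u}|\cdot|_u$.

\begin{lem}\label{small}
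Let $0<\sigma<1$ and $D_k=(I-E_k)UA_\sigma$. Then
$$
\|D_k\|_{L_u\to L_u(\Omega)}\le C2^{-k\sigma}\qquad(k\ge-1,\ 1\le u\le\infty).
$$
\end{lem}

\begin{proof}
For $k=-1$ this says that $UA_\sigma$ is bounded. For $k\ge0$, $E_k$ is a contraction, and the Poincar\'e inequality on each cube gives $\|\psi-E_k\psi\|_u\le C2^{-k}\|\nabla\psi\|_u$. By Corollary \ref{grad},
$$
\|(I-E_k)Ue^{-t\Lambda}\|\le C\min(1,2^{-k}t^{-1/2}).
$$
Insert this in \eqref{gamma} and split the integral at $t=4^{-k}$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{discr}
Let $p\le q$ and $r>s(\frac1p-\frac1q)$, and fix an integer $l>r$. Then $A_r$ is bounded from $L_p$ to $L_q$. If $n_k\ge0$ are integers with $l\sum_{k\ge0}n_k\le n$, then
\begin{equation}\label{sum}
S_n(p,q)\le C\sum_{k\ge0}m_k^{-\frac rs+\frac1p-\frac1q}\,S_{n_k}(b_p^{m_k},\ell_q^{m_k}).
\end{equation}
\end{lem}

\begin{proof}
Take $\sigma=r/l$ in Lemma \ref{small} and put $F_k=VD_k$. Then $F_{-1}=A_\sigma$, and $F_k$ has norm at most $C2^{-k\sigma}$ on every $L_u$. Telescoping twice, we obtain
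\begin{equation}\label{tele}
A_r=F_{-1}^l=\sum_{k\ge0}(F_{k-1}^l-F_k^l)
=\sum_{k\ge0}\sum_{i=0}^{l-1}F_{k-1}^i(F_{k-1}-F_k)F_k^{l-1-i},
\end{equation}
with convergence in operator norm on $L_p$. The operator $D_{k-1}-D_k=(E_k-E_{k-1})UA_\sigma$ takes values in the range of $E_k$. So the term of \eqref{tele} with indices $k,i$ is the composition
$$
L_p\xrightarrow{\ (D_{k-1}-D_k)F_k^{l-1-i}\ }\ell_p^{m_k}
\xrightarrow{\ \mathrm{id}\ }\ell_q^{m_k}
\xrightarrow{\ F_{k-1}^iV\ }L_q.
$$
The first arrow has norm at most $Cm_k^{1/p}2^{-k\sigma(l-i)}$, and the last has norm at most $Cm_k^{-1/q}2^{-k\sigma i}$. Their product is at most $Cm_k^{-r/s+1/p-1/q}$. The middle arrow has norm one, so \eqref{tele} converges absolutely as a series of operators from $L_p$ to $L_q$. Now apply \eqref{rules}, assigning $n_k$ to each of the $l$ terms of level $k$.
\end{proof}

The definition of the linear width asks for an operator on $L_q$. A smoothing argument provides one.

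\begin{lem}\label{pass}
If $r>s(\frac1p-\frac1q)_+$, then $S_n(B^r_p,L_q)\le CS_n(p,q)$.
\end{lem}

\begin{proof}
For $d_n$ this follows from \eqref{ball}. For $\delta_n$, let $R:L_p\to L_q$ be bounded and of rank at most $n$. For $\tau>0$ the operator $\Lambda^{r/2}e^{-\tau\Lambda}$ has a smooth kernel. Thus $R_\tau=R\Lambda^{r/2}e^{-\tau\Lambda}$ is bounded on $L_q$, has rank at most $n$, and satisfies
$$
(I-R_\tau)A_r=(A_r-R)e^{-\tau\Lambda}+A_{r-\sigma}A_\sigma(I-e^{-\tau\Lambda}).
$$
Here $\sigma\in(0,1)$ is chosen so that $r-\sigma>s(\frac1p-\frac1q)_+$, which makes $A_{r-\sigma}:L_p\to L_q$ bounded. The first term has norm at most $C\|A_r-R\|$. The second tends to zero in norm as $\tau\to0$, because \eqref{gamma} gives
$$
\|A_\sigma(I-e^{-\tau\Lambda})\|_{L_p\to L_p}\le
C\int_0^\infty\big|t^{\frac\sigma2-1}-(t-\tau)^{\frac\sigma2-1}{\bf 1}_{t>\tau}\big|\,dt\le C\tau^{\sigma/2}.
$$
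Now use \eqref{ball}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basic}]
By Lemma \ref{pass} it suffices to estimate $S_n(p,q)$, and by \eqref{mono} we may assume $p\le q$. In \eqref{sum} take $n_k=m_k$ for $k\le N$ and $n_k=0$ for $k>N$. The terms with $k\le N$ vanish and the rest form a geometric series. Hence
$$
S_n(p,q)\le Cm_N^{-\frac rs+\frac1p-\frac1q}\qquad\text{for } n\ge2lm_N.
$$
Choose the largest admissible $N$, so that $n<2^{s+1}lm_N$. The finitely many $n<2lm_0$ are covered by the boundedness of $A_r$.
\end{proof}

\section{Gaussian matrices and finite-dimensional balls}

For a compact symmetric set $K\subset\R^m$ put
$$
\rad K=\max_{x\in K}|x|_2,\qquad w(K)=\Ex\max_{x\in K}\langle g,x\rangle,
$$
where $g$ is a standard Gaussian vector. By Jensen's inequality,
\begin{equation}\label{wball}
w(b^m_{v'})=\Ex|g|_v\le C_vm^{1/v}\qquad(2\le v<\infty),
\end{equation}
with $C_2=1$.

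The Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Ver} says that centred Gaussian processes with $\Ex(\xi_a-\xi_b)^2\le\Ex(\zeta_a-\zeta_b)^2$ for all $a,b$ satisfy $\Ex\sup\xi_a\le\Ex\sup\zeta_a$. Let $G$ be an $n\times m$ matrix with independent standard Gaussian entries, and let $K'\subset\R^n$ be compact and symmetric. For $x,\tilde x\in K$ and $z,\tilde z\in K'$,
$$
\Ex\big(\langle Gx,z\rangle-\langle G\tilde x,\tilde z\rangle\big)^2\le
2(\rad K')^2|x-\tilde x|_2^2+2(\rad K)^2|z-\tilde z|_2^2.
$$
Compare with $\sqrt2\,(\rad K')\langle g,x\rangle+\sqrt2\,(\rad K)\langle g',z\rangle$, where $g,g'$ are independent standard Gaussian vectors. This gives Chevet's inequality
\begin{equation}\label{chevet}
\Ex\max_{x\in K,\,z\in K'}\langle Gx,z\rangle\le\sqrt2\,\big(w(K')\rad K+w(K)\rad K'\big).
\end{equation}

The next lemma is a form of the sample covariance bound of Koltchinskii and Lounici \cite{KL}. The proof by decoupling and comparison follows van Handel \cite[Section 5]{vH}.

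\begin{lem}\label{gauss}
Let $K\subset\rho\,b^m_2$ be compact and symmetric, and let $n\ge1$. There is an $m\times m$ matrix $R$ of rank at most $n$ such that
$$
\max_{x,y\in K}\langle x-Rx,y\rangle\le\frac{11\,\rho\,w(K)}{\sqrt n}.
$$
\end{lem}

\begin{proof}
Write $w=w(K)$. If $w>\rho\sqrt n$, take $R=0$. Otherwise we show that $R=G^TG/n$ satisfies the bound in expectation.

The seminorm $\|Q\|_K=\max_{x,y\in K}\langle Qx,y\rangle$ is invariant under transposition. Let $H$ be an independent copy of $G$. Then $X=(H+G)/\sqrt2$ and $Y=(H-G)/\sqrt2$ are again independent copies of $G$, and $H^TH-G^TG=X^TY+Y^TX$. Since $\Ex H^TH=nI$, Jensen's inequality and \eqref{chevet}, applied for fixed $Y$, give
$$
\Ex\|nI-G^TG\|_K\le2\,\Ex\max_{x,y\in K}\langle Xx,Yy\rangle
\le2\sqrt2\,\big(\rho\,\Ex\,w(YK)+w\,\Ex\rad(YK)\big).
$$
For fixed $g\in\R^n$, the vector $Y^Tg$ is $|g|_2$ times a standard Gaussian vector. Therefore $\Ex\,w(YK)=w\,\Ex|g|_2\le w\sqrt n$. By \eqref{chevet} with $K'=b^n_2$,
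$$
\Ex\rad(YK)\le\sqrt2\,(\rho\sqrt n+w)\le2\sqrt2\,\rho\sqrt n.
$$
So $\Ex\|nI-G^TG\|_K\le(8+2\sqrt2)\rho w\sqrt n$, and it remains to divide by $n$.
\end{proof}

Both finite-dimensional estimates that we need follow from this lemma. In the first we cut $b^m_1$ by a Euclidean ball, a standard device in the study of sections of convex bodies; compare \cite{PT}.

\begin{lem}\label{finite}
Let $\varepsilon>0$ and $1\le n\le m$. With $C$ depending only on $p$ and $\varepsilon$,
\begin{align}
d_n(b^m_p,\ell^m_\infty)&\le Cn^{-\min(\frac12,\frac1p)}(m/n)^\varepsilon&&(1\le p\le\infty),\label{kashin}\\
\delta_n(b^m_p,\ell^m_{p'})&\le Cm^{\frac1{p'}}n^{-\frac12}(m/n)^\varepsilon&&(1\le p\le2).\label{gluskin}
\end{align}
\end{lem}

\begin{proof}
Put $v=2+1/\varepsilon$ and define $\rho>0$ by
$$
22\,C_v\,m^{1/v}\rho^{2/v}=\rho\sqrt n.
$$
Solving gives $\rho=Cn^{-1/2}(m/n)^\varepsilon$. Let $K=b^m_1\cap\rho\,b^m_2$. H\"older's inequality
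\begin{equation}\label{holder}
|x|_{u'}\le|x|_1^{1-2/u}|x|_2^{2/u}\qquad(2\le u\le\infty)
\end{equation}
shows that $K\subset\rho^{2/v}b^m_{v'}$. So $w(K)\le\rho\sqrt n/22$ by \eqref{wball}.

Take $R$ from Lemma \ref{gauss}. Setting $y=x$ there, we find $|x|_2^2\le\rho^2/2$ for all $x\in K\cap\ker R$. It follows that $b^m_1\cap\ker R\subset\rho\,b^m_2$, since a vector violating this could be scaled down to a point of $K\cap\ker R$ of length $\rho$. Thus every $x\in b^m_1\cap\ker R$ satisfies $|x|_{p'}\le\rho^{\min(1,2/p)}$, by \eqref{holder} if $p\ge2$ and by $|x|_{p'}\le|x|_2$ if $p\le2$. The space $Z=(\ker R)^\perp$ has dimension at most $n$, and for $y\in b^m_p$
$$
\min_{z\in Z}|y-z|_\infty=\max_{x\in b^m_1\cap\ker R}\langle x,y\rangle\le\rho^{\min(1,2/p)}.
$$
This proves \eqref{kashin}.

For $p=1$, send each basis vector to a nearest point of $Z$ and extend linearly. This gives $\delta_n(b^m_1,\ell^m_\infty)\le\rho$, which is \eqref{gluskin}. For $1<p\le2$, apply Lemma \ref{gauss} to $b^m_p\subset b^m_2$. The maximum in that lemma is then the norm of $I-R:\ell^m_p\to\ell^m_{p'}$, and \eqref{wball} gives \eqref{gluskin}, even with $\varepsilon=0$.
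\end{proof}

\section{The improved upper estimates}

\begin{proof}[Proof of Theorem \ref{impr}]
Let $r>s/p$ and $\theta=(\frac1p-\frac12)_+$. We first prove
\begin{equation}\label{two}
S_n(p,q)\ll n^{-\frac rs+\theta}
\end{equation}
in two cases: for $d_n$ with $1\le p\le\infty$ and $q=\infty$, and for $\delta_n$ with $1\le p\le2$ and $q=p'$.

Fix $\gamma$ with $1/p<\gamma<r/s$, and note that $\gamma>\theta$. In both cases Lemma \ref{finite}, with $\varepsilon=\gamma-1/p$, yields
\begin{equation}\label{level}
m^{\frac1p-\frac1q}S_{\lfloor x\rfloor}(b^m_p,\ell^m_q)\le Cm^\gamma x^{\theta-\gamma}\qquad(0<x\le m).
\end{equation}
Here for $x\ge1$ we used $\lfloor x\rfloor\ge x/2$, while for $x<1$ the left side is $m^{1/p-1/q}\le m^\gamma$.

Choose $\eta>0$ with $\eta(\gamma-\theta)<r-s\gamma$. Given $N$, put
$$
n_k=m_k\quad(k\le N),\qquad n_{N+j}=\lfloor2^{-\eta j}m_N\rfloor\quad(j\ge1).
$$
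Then $l\sum n_k\le C'm_N$ with $C'$ independent of $N$. For $n\ge C'm_N$, \eqref{sum} and \eqref{level} give
$$
S_n(p,q)\le C\sum_{j\ge1}(2^{js}m_N)^{\gamma-\frac rs}(2^{-\eta j}m_N)^{\theta-\gamma}\le Cm_N^{-\frac rs+\theta},
$$
the series being convergent by the choice of $\eta$. Taking the largest admissible $N$, as in Section 2, we obtain \eqref{two}.

By \eqref{mono} and Lemma \ref{pass}, the first case of \eqref{two} implies \eqref{imp1} and \eqref{imp4}. For $p\le2\le q$ put $u=\min(p,q')$. Then $u\le p$ and $q\le u'$, so the second case gives
$$
\delta_n(B^r_p,L_q)\le C\delta_n(u,u')\ll n^{-\frac rs+\frac1u-\frac12}\qquad\text{for } r>s/u.
$$
This is \eqref{imp2} when $q\le p'$ and \eqref{imp3} when $q>p'$.
\end{proof}

\section{Lower bounds on compact manifolds}

In one coordinate cube choose $2n$ disjoint subcubes of side comparable to $n^{-1/s}$. Place in each a rescaled copy of a fixed smooth bump, normalized in $L_2(\M)$. This gives orthonormal functions $\varphi_1,\dots,\varphi_{2n}$ with disjoint supports and
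$$
\|\varphi_i\|_u\le Cn^{\frac12-\frac1u}\quad(1\le u\le\infty),\qquad\|L\varphi_i\|_2\le Cn^{2/s}.
$$
Let $H_n$ be their span. For $g=\sum x_i\varphi_i$, disjointness gives
\begin{equation}\label{bump}
\|g\|_u\le Cn^{\frac12-\frac1u}|x|_u\le Cn^{(\frac12-\frac1u)_+}\|g\|_2.
\end{equation}
The functions $L\varphi_i$ also have disjoint supports, so $\langle\Lambda g,g\rangle\le Cn^{2/s}\|g\|_2^2$. If $\|g\|_2=1$, Jensen's inequality for the convex function $t^{-r/2}$ and the eigenfunction expansion of $g$ give $\langle A_rg,g\rangle\ge\langle\Lambda g,g\rangle^{-r/2}$. Hence
\begin{equation}\label{jensen}
\langle A_rg,g\rangle\ge cn^{-r/s}\|g\|_2^2\qquad(g\in H_n).
\end{equation}

\begin{lem}\label{pair}
Let $1\le u,v\le\infty$, and let $X$ be a subspace of $H_n$ with $\dim X\ge n$. There are nonzero $f\in H_n$ and $g\in X$ such that
$$
\langle A_rf,g\rangle\ge cn^{-\frac rs+\omega}\|f\|_u\|g\|_v,\qquad
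\omega=\Big(\frac1u-\max\Big(\frac12,\frac1{v'}\Big)\Big)_+.
$$
\end{lem}

\begin{proof}
Suppose first that $\omega=0$. Let $g$ be an extreme point of the polytope of all $\sum x_i\varphi_i\in X$ with $|x|_\infty\le1$. At least $n$ of its coefficients equal $\pm1$. Otherwise some nonzero element of $X$ would have zero coefficients at all those places, and we could move $g$ along it in both directions. Thus $\|g\|_2^2\ge n$, while $\|g\|_u\|g\|_v\le Cn$ by the first inequality in \eqref{bump}. Take $f=g$ and use \eqref{jensen}.

Suppose now that $\omega>0$. Let $P$ be the orthogonal projection onto $X$, and let $(e_j)$ be an orthonormal basis of $X$. Since each $e_j$ lies in $H_n$, \eqref{jensen} gives
$$
\sum_{i=1}^{2n}\langle A_r\varphi_i,P\varphi_i\rangle=\sum_j\langle A_re_j,e_j\rangle\ge cn\cdot n^{-r/s}.
$$
So for some $i$ the pair $f=\varphi_i$, $g=P\varphi_i$ satisfies $\langle A_rf,g\rangle\ge\frac c2n^{-r/s}$. As $\|g\|_2\le1$, \eqref{bump} gives
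\[
\|f\|_u\|g\|_v\le Cn^{\frac12-\frac1u+(\frac12-\frac1v)_+}=Cn^{-\omega}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $r>s(\frac1p-\frac1q)_+$ and put
$$
\alpha=\Big(\frac1p-\max\Big(\frac12,\frac1q\Big)\Big)_+,\qquad
\beta=\Big(\min\Big(\frac12,\frac1p\Big)-\frac1q\Big)_+.
$$
We claim that
\begin{equation}\label{lower}
d_n(B^r_p,L_q)\gg n^{-\frac rs+\alpha},\qquad d^n(B^r_p,L_q)\gg n^{-\frac rs+\beta}.
\end{equation}

Let $Z\subset L_q$ have dimension at most $n$. Apply Lemma \ref{pair} to $X=\{g\in H_n:g\perp Z\}$ with $(u,v)=(p,q')$, so that $\omega=\alpha$. For every $z\in Z$,
$$
\|A_rf-z\|_q\ge\frac{\langle A_rf,g\rangle}{\|g\|_{q'}}\ge cn^{-\frac rs+\alpha}\|f\|_p.
$$
By \eqref{ball}, this proves the first estimate.

Let $Z\subset L_q$ have codimension at most $n$. Apply the lemma to $X=\{g\in H_n:A_rg\in Z\}$ with $(u,v)=(q',p)$, so that $\omega=\beta$. Then $A_rg\in Z$ and
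$$
\|A_rg\|_q\ge\frac{\langle f,A_rg\rangle}{\|f\|_{q'}}\ge cn^{-\frac rs+\beta}\|g\|_p.
$$
By \eqref{ball}, this proves the second.

From \eqref{linmax} we also get $\delta_n(B^r_p,L_q)\gg n^{-r/s+\max(\alpha,\beta)}$. It remains to read off the exponents.
\begin{enumerate}
\item If $q\le p$, then $\alpha=\beta=0$. This matches Theorem \ref{basic} for both widths.
\item If $p\le q\le2$, then $\alpha=\frac1p-\frac1q$ and $\beta=0$. This also matches Theorem \ref{basic} for both widths.
\item If $2\le p\le q$, then $\alpha=0$ and $\beta=\frac1p-\frac1q$. This matches \eqref{imp4} for $d_n$ and Theorem \ref{basic} for $\delta_n$.
\item If $p\le2\le q$, then $\alpha=\frac1p-\frac12$ and $\beta=\frac12-\frac1q$, and $\alpha\ge\beta$ exactly when $q\le p'$. This matches \eqref{imp1}--\eqref{imp3}.\qedhere
\end{enumerate}
\end{proof}

\end{document}
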